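\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\1{\mathbf{1}}
\def\cI{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact tail asymptotics for local times of fractional Brownian motions and related self-similar processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the local time at zero, up to time one, of a $d$-dimensional fractional Brownian motion with index $H<1/d$. Its upper tail has been known only on the logarithmic scale. We prove that
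\[
\P\{L\ge a\}\sim C\,a^{-\frac1{2Hd}-\frac{(2H-1)^2}{8H}}\exp\{-\theta a^{1/(Hd)}\},\qquad a\to\infty .
\]
For the Riemann--Liouville process the term containing $(2H-1)^2$ is absent. Both results are cases of a theorem on self-similar Gaussian processes, in which the power of $a$ is given by a Szeg\H{o} integral. We deduce an integral test for the upper functions of the local time, and show that $\E\exp\{\theta L^{1/(Hd)}\}$ is finite exactly when $d(2H-1)^2>4$. The proof rests on: (1) stochastic monotonicity of the point process generated by the moments of the local time; (2) a Szeg\H{o} limit theorem for covariance determinants along this point process; (3) a local limit theorem for the exponentially tilted local time.
\end{abstract}

\section{Introduction}

Let $B^H(t)$ be a fractional Brownian motion in $\R^d$ with index $H\in(0,1)$. Its components are independent centered Gaussian processes with covariance $\frac12(|t|^{2H}+|u|^{2H}-|t-u|^{2H})$. We assume throughout that
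\[
\alpha:=Hd<1 ,
\]
so that the local time at zero, $L_t(B^H)=\int_0^t\delta_0(B^H(u))\,du$, exists. We write $L_t(X)$ for the local time at zero of other processes as well, among them the Riemann--Liouville process
\[
W^H(t)=\int_0^t(t-u)^{H-1/2}\,dB(u),
\]
where $B$ is a Brownian motion in $\R^d$. All processes considered are self-similar with index $H$, and therefore
\begin{equation}\label{scaling}
L_t(X)\overset{d}{=}t^{1-\alpha}L_1(X).
\end{equation}
The Mandelbrot--Van Ness representation \cite{MV} reads
\begin{equation}\label{dec}
c_H^{-1}B^H=W^H+Z^H ,
\end{equation}
where $c_H$ is a normalizing constant and $Z^H$ is independent of $W^H$ and smooth on $(0,\infty)$.

For linear Brownian motion, L\'evy's identity gives
\begin{equation}\label{BM}
\P\{L_1(B^{1/2})\ge a\}\sim\sqrt{2/\pi}\;a^{-1}e^{-a^2/2}.
\end{equation}
For $H\ne1/2$ the law of the local time is unknown. Xiao \cite{X} found the order of magnitude of the logarithm of its tail and asked whether a limit exists. Chen, Li, Rosi\'nski and Shao \cite{CLRS} answered this question by proving that
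\begin{equation}\label{log}
\log\P\{L_1(B^H)\ge a\}\sim-\theta a^{1/\alpha},\qquad
\log\P\{L_1(W^H)\ge a\}\sim-\tilde\theta a^{1/\alpha},
\end{equation}
with $\theta=c_H^{1/H}\tilde\theta\in(0,\infty)$. Thus the term $Z^H$ in \eqref{dec} is invisible on this scale. They also derived laws of the iterated logarithm at infinity; for small times see \cite{BM,BMX}. Song \cite{So} extended \eqref{log} to further self-similar processes and functionals, and discussed critical exponential integrability.

These results determine the tail up to a factor $\exp\{o(a^{1/\alpha})\}$. Our goal is to determine it up to a factor $1+o(1)$, for every $H$ and $d$ for which the local time exists. To our knowledge, no analogue of \eqref{BM} was available for any $H\neq1/2$. At this precision the remote past does matter. The tails for $c_H^{-1}B^H$ and $W^H$ differ by the factor $a^{-(2H-1)^2/(8H)}$, which changes the class of upper functions and can make the critical exponential moment finite.

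For a Markov process the inverse local time is a subordinator, and exact tails come from the theory of independent sums. That tool is missing here. The $m$-th moment of the local time is an integral of a power of an $m\times m$ covariance determinant, in which all $m$ time points interact. Even for equally spaced points this determinant has a Fisher--Hartwig singularity, which produces the factor $m^{(H-1/2)^2}$; see Widom \cite{Wi}. Exact asymptotics have been reached for quadratic functionals of $B^H$, where eigenvalue expansions are available; see Chigansky and Kleptsyna \cite{CK}.

We regard the expansion of $\E e^{L_T}$ in moments as the partition function of a random set of ``pinned'' times. This device, and the monotonicity of the pinned set, are familiar from lattice pinning models \cite{BV,Sch}. For $W^H$, monotonicity shows that $\log\E e^{L_T}$ is concave in $T$. A quantitative form of the reproducing kernel comparison of \cite{CLRS} then shows that it stays at a bounded distance from a linear function. Other processes are compared with $W^H$ through a ratio of determinants, which we reduce to the Kac--Akhiezer theorem in logarithmic time. Finally, we pass from the Laplace transform to the tail as in Bahadur and Ranga Rao \cite{BR}. The local limit theorem needed for this comes from conditional independence, in the spirit of Dobrushin and Tirozzi \cite{DT}.

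\section{Main results}

\begin{theorem}\label{th1}
Let $Hd<1$. There are constants $C,\tilde C\in(0,\infty)$, depending on $H$ and $d$, such that as $a\to\infty$,
\begin{align*}
\P\{L_1(B^H)\ge a\}&\sim C\,a^{-\frac1{2Hd}-\frac{(2H-1)^2}{8H}}\exp\{-\theta a^{1/(Hd)}\},\\
\P\{L_1(W^H)\ge a\}&\sim \tilde C\,a^{-\frac1{2Hd}}\exp\{-\tilde\theta a^{1/(Hd)}\}.
\end{align*}
\end{theorem}

The origin of the exponent is best seen in a larger class. The stationary process $e^{-Hx}W^H(e^x)$ has, in each component, the spectral density
\[
f_H(\omega)=\frac1{2\pi}\left|\frac{\Gamma(H+\frac12)\Gamma(\frac12+i\omega)}{\Gamma(1+H+i\omega)}\right|^2 .
\]
Call a continuous centered Gaussian process $X$ in $\R^d$ \emph{admissible} if its components are independent, each with covariance
\begin{equation}\label{cov}
(tu)^H\int_\R (t/u)^{i\omega}\,r(\omega)f_H(\omega)\,d\omega ,
\end{equation}
where $r$ is even, positive and continuously differentiable, $r'\in L^2(\R)$, and $r(\omega)-1=O(|\omega|^{-1-\eta})$ at infinity for some $\eta>0$. Define
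\begin{equation}\label{chi}
\chi=\chi(X)=\frac d{4\pi}\int_\R\log r(\omega)\,d\omega .
\end{equation}

\begin{theorem}\label{th2}
There is $\beta=\beta(H,d)\in(0,\infty)$ such that, for every admissible $X$ and some $c_X\in(0,\infty)$,
\begin{equation}\label{laplace}
\E e^{L_T(X)}\sim c_X\,T^{-\chi}e^{\beta T},\qquad T\to\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Let $X$ be admissible and $q=1/(1-\alpha)$. Then $\tilde\theta=\alpha(q\beta)^{1-1/\alpha}$ and
\begin{equation}\label{tail}
\P\{L_1(X)\ge (h/\tilde\theta)^{\alpha}\}\sim C_X\,h^{-1/2-\chi}e^{-h},\qquad h\to\infty,
\end{equation}
where $C_X=c_X\,((q-1)\beta)^{\chi}(2\pi q)^{-1/2}$.
\end{theorem}

The following examples are computed in the Appendix.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
X(t)&r(\omega)&\chi\\ \hline
W^H(t)&1&0\\
c_H^{-1}B^H(t)&\dfrac{\cosh^2\pi\omega}{\cosh^2\pi\omega-\cos^2\pi H}&\dfrac d8(2H-1)^2\\
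\dfrac{B^H(t)+B^H(-t)}{\sqrt2\,c_H}&\dfrac{\cosh\pi\omega}{\cosh\pi\omega-\cos\pi H}&\dfrac d4\Big((1-H)^2-\dfrac14\Big)\\
\dfrac{B^H(t)-B^H(-t)}{\sqrt2\,c_H}&\dfrac{\cosh\pi\omega}{\cosh\pi\omega+\cos\pi H}&\dfrac d4\Big(H^2-\dfrac14\Big)
\end{array}
\]
Since $L_1(c_H^{-1}B^H)=c_H^dL_1(B^H)$, the first two lines and Theorem \ref{th3} give Theorem \ref{th1}. Up to constant factors, the third line is sub-fractional Brownian motion. The fourth line with $H=1/4$ is the solution, at a fixed site, of the one-dimensional heat equation driven by space-time white noise and started from zero. There $\chi=-3d/64$ is negative.

Integrating \eqref{tail} against $h^{\alpha m-1}$ and $e^h$ gives the following.

\begin{corollary}
For admissible $X$,
\[
\E L_1(X)^m\sim C_X\,\tilde\theta^{-\alpha m}\,\Gamma(\alpha m+\tfrac12-\chi),\qquad m\to\infty,
\]
and $\E\exp\{\tilde\theta L_1(X)^{1/\alpha}\}<\infty$ if and only if $\chi>1/2$. In particular,
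\[
\E\exp\{\theta L_1(B^H)^{1/(Hd)}\}<\infty\quad\Longleftrightarrow\quad d(2H-1)^2>4 .
\]
\end{corollary}

The last condition holds when $d\ge5$ and $H$ is small. The critical moment of $W^H$ is always infinite. Exact tails also allow us to replace the law of the iterated logarithm by a complete description of the upper functions.

\begin{theorem}\label{th4}
Let $X$ be admissible and let $h:[1,\infty)\to(0,\infty)$ be non-decreasing. The probability that
\[
L_t(X)>t^{1-\alpha}\big(h(t)/\tilde\theta\big)^{\alpha}\quad\text{for arbitrarily large } t
\]
is $0$ or $1$ according as
\[
I(h)=\int_1^\infty h(t)^{1/2-\chi}e^{-h(t)}\,\frac{dt}t
\]
is finite or infinite.
\end{theorem}

For Brownian motion this is the classical test of Kolmogorov, Erd\H{o}s and Petrowsky. For fractional Brownian motion it yields
\[
\limsup_{t\to\infty}\frac{\theta\,\big(t^{Hd-1}L_t(B^H)\big)^{1/(Hd)}-\log\log t}{\log\log\log t}=\frac32-\frac{d(2H-1)^2}8\qquad a.s.
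\]

We do not evaluate $\beta$ or $c_X$ in closed form. Nor do we treat the intersection local times of \cite{CLRS}, to which our one-parameter monotonicity argument does not apply.

\section{Basic tools}

From now on $X$ is admissible, $W=W^H$ and $\nu=H+\frac12$. The positive constants $c,C,\gamma$ may change from line to line. Variances and covariance matrices refer to a single component.

\subsection{The RKHS of $W^H$}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(0,\infty)$, and put $w_t(u)=(t-u)_+^{\nu-1}$. For $E\subset[0,\infty)$, let $P_E$ be the orthogonal projection onto the closed span of $\{w_t:t\in E\}$, and let $\rho_E(t)=\dist(t,E\cup\{0\})$. An indicator function also denotes the corresponding multiplication operator.

The Mellin transform $\hat f(\omega)=\int_0^\infty f(u)u^{-1/2-i\omega}du$ is the Fourier transform of $e^{x/2}f(e^x)$. Let $R$ be the operator that multiplies $\hat f$ by $r$, and let $K=R-I$. A beta integral gives $|\hat w_1|^2=2\pi f_H$, so \eqref{cov} says that
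\[
\Cov(X(t),X(u))=\langle w_t,Rw_u\rangle,\qquad cI\le R\le CI .
\]
In the variable $x=\log u$, the operator $K$ is convolution with a bounded function $k$ such that $\int(1+x^2)k(x)^2dx<\infty$. In particular $k\in L^1(\R)$.

The reproducing kernel Hilbert space of $W$ consists of the functions $\cI f(t)=\langle f,w_t\rangle$, $f\in L^2$, with norm $\|f\|$. The inverse of $\cI$ is the fractional derivative
\[
\cD F(t)=b\,\frac{d^2}{dt^2}\int_0^t(t-u)^{1-\nu}F(u)\,du,\qquad b=\frac1{\Gamma(\nu)\Gamma(2-\nu)} .
\]
If $F\in C^2$ and $F(0)=F'(0)=0$, then
\begin{equation}\label{D1}
\cD F(t)=b\int_0^t(t-u)^{1-\nu}F''(u)\,du\quad\text{and}\quad \cI\cD F=F .
\end{equation}
If $F$ is continuous and vanishes on $[a,\infty)$, then
\begin{equation}\label{D2}
\cD F(t)=b\nu(\nu-1)\int_0^a(t-u)^{-\nu-1}F(u)\,du,\qquad t>a .
\end{equation}
Consequently, if $F\in C^2(\R)$ is supported in a subinterval of $[0,\infty)$ of length $\ell$, then
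\begin{equation}\label{bump}
\|\cD F\|\le C\ell^{2-H}\|F''\|_\infty .
\end{equation}

Part (i) of the next lemma is strong local nondeterminism, which for $B^H$ is due to Pitt \cite{Pi}.

\begin{lemma}\label{lem:var}
\begin{itemize}
\item[(i)] $c\rho_E(t)^{2H}\le\Var(X(t)\,|\,X(u),u\in E)\le C\rho_E(t)^{2H}$.
\item[(ii)] $\|P_E\1_{(0,\epsilon)}\|\le C(\epsilon/\inf E)^{1/2}$ in operator norm.
\item[(iii)] For $\epsilon<1/2$, the correlation between a linear functional of $X$ on $[0,\epsilon]$ and one of $X$ on $[1,\infty)$ is at most $C|\log\epsilon|^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $cI\le R\le CI$, we may take $X=W$. The variance is then $\|(I-P_E)w_t\|^2$. The upper bound follows from $w_0=0$ and $\|w_t-w_u\|\le c_H^{-1}|t-u|^H$. For the lower bound, let $F$ be a rescaled smooth bump with $F(t)=1$, supported within distance $\rho_E(t)$ of $t$. Then $P_E\cD F=0$, and \eqref{bump} gives
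\[
1=\langle\cD F,(I-P_E)w_t\rangle\le C\rho_E(t)^{-H}\|(I-P_E)w_t\| .
\]

(ii) By scaling, assume $\inf E=1$ and $\epsilon\le1/4$. Let $f\in L^2(0,\epsilon)$ have norm one, and put $F=\cI f$. Then $|F^{(j)}(t)|\le C\epsilon^{1/2}t^{\nu-1-j}$ for $t\ge1/2$ and $j\le2$. Take a smooth dyadic partition of unity $(\psi_i)_{i\ge0}$ on $[1,\infty)$, with $\psi_i$ supported in $[2^{i-1},2^{i+1}]$. By \eqref{bump}, $\|\cD(\psi_iF)\|\le C\epsilon^{1/2}2^{-i/2}$. Hence $\tilde f=\sum_i\cD(\psi_iF)$ has norm at most $C\epsilon^{1/2}$. Since $\cI\tilde f=\cI f$ on $[1,\infty)$, we have $P_Ef=P_E\tilde f$.

(iii) Let $f\in L^2(0,\epsilon)$ and $g=P_{[1,\infty)}g$ be unit vectors, and split $g$ at $\sqrt\epsilon$. By (ii) and Young's inequality,
\[
|\langle f,Rg\rangle|\le C\epsilon^{1/4}+\int_{|x|>|\log\epsilon|/2}|k(x)|\,dx\le C|\log\epsilon|^{-1/2}. \qedhere
\]
\end{proof}

\subsection{Moments of local times}

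Let $\varphi_\delta$ be the $N(0,\delta I_d)$ density. The next lemma is proved by Berman's Fourier method \cite{Be}. What matters for us is its uniformity in the drift $x$.

\begin{lemma}\label{lem:mom}
Let $Y$ be a continuous centered Gaussian process on a compact interval $J$, with i.i.d.\ components, such that
\[
\Var(Y(t)\,|\,Y(u),u\in A)\ge c\,\dist(t,A\cup\partial J)^{2H}
\]
for all finite $A$. For continuous $x:J\to\R^d$, the variables $\Lambda^\delta=\int_J\varphi_\delta(x(t)+Y(t))\,dt$ converge in every $L^m(\P)$, as $\delta\to0$, to a limit $\Lambda=\Lambda(x+Y)$. Uniformly in $x$,
\begin{equation}\label{mom}
\E\Lambda^m\le C^m(m!)^\alpha|J|^{(1-\alpha)m} .
\end{equation}
If $|J|=1$, then also $\|\Lambda-\Lambda^\delta\|_{L^m(\P)}\le C_m\delta^\gamma$ uniformly in $x$, with $\gamma>0$ independent of $m$.
\end{lemma}

\begin{proof}
By scaling, take $J=[0,1]$. For $0<a<1$, concavity gives
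\[
\int_0^1\dist(t,A\cup\partial J)^{-a}dt\le C(\#A+1)^a .
\]
Let $\Sigma$ be the covariance matrix of $Y(t_1),\dots,Y(t_m)$. Write $\det\Sigma$ as a product of conditional variances and integrate over $t_m,\dots,t_1$ in turn. This yields
\begin{equation}\label{detint}
\int_{J^m}(\det\Sigma)^{-\kappa d/2}\,dt\le C^m(m!)^{\kappa\alpha},\qquad 1\le\kappa<1/\alpha .
\end{equation}
A centered Gaussian density is largest at the origin, so \eqref{mom} holds for each $\Lambda^\delta$.

Let $m$ be even and $\delta'<\delta$. In the Fourier representation of $\E(\Lambda^\delta-\Lambda^{\delta'})^m$, the drift contributes only a factor of modulus one. Also $|e^{-\delta|\xi|^2/2}-e^{-\delta'|\xi|^2/2}|\le(\delta|\xi|^2)^\gamma$ for $\gamma\le1$. H\"older's inequality in the Gaussian integral over $\xi_1,\dots,\xi_m$ then gives
\[
\E(\Lambda^\delta-\Lambda^{\delta'})^m\le C_m\delta^{\gamma m}\int_{J^m}(\det\Sigma)^{-d/2}\prod_{i=1}^m\big((\Sigma^{-1})_{ii}\big)^\gamma\,dt .
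\]
Here $1/(\Sigma^{-1})_{ii}$ is the variance of $Y(t_i)$ given the other values. So the product is at most $C_m\prod_jg_j^{-4H\gamma}$, where the $g_j$ are the $m+1$ gaps that the points leave in $J$. Fix $\kappa\in(1,1/\alpha)$ and choose $\gamma$ with $4H\gamma\kappa/(\kappa-1)<1$. The integral is then finite by H\"older's inequality and \eqref{detint}.
\end{proof}

The lemma defines $L_t=L_t(X)$, which has a continuous non-decreasing version by \eqref{mom}. It also applies to $X$ on $[u,t]$ conditionally on $\cF_u=\sigma\{X(v):v\le u\}$. By Markov's inequality, optimized over $m$,
\begin{equation}\label{crude}
\P\{L_t-L_u\ge z\,|\,\cF_u\}\le C\exp\{-cz^{1/\alpha}(t-u)^{1-1/\alpha}\}.
\end{equation}

For a finite set $A\subset(0,\infty)$, let $\Sigma^X_A$ be the covariance matrix of $(X(t))_{t\in A}$, and put
\[
p_X(A)=\det(2\pi\Sigma_A^X)^{-d/2},\qquad p_X(\emptyset)=1 .
\]
Let $\int_{A\subset J}\cdots dA$ denote the sum over $m\ge0$ of the Lebesgue integrals over the $m$-point subsets $\{t_1<\dots<t_m\}$ of $J$. Letting $\delta\to0$ in the moments of $\Lambda^\delta$, with $x=0$, we obtain
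\begin{equation}\label{partition}
M_X(T):=\E e^{L_T(X)}=\int_{A\subset(0,T]}p_X(A)\,dA<\infty .
\end{equation}

\subsection{Two quoted results}

The first is the point process form of Holley's inequality, due to Preston \cite{Pr}; see also Georgii and K\"uneth \cite{GK}. We write $\Q_1\preceq\Q_2$ if there is a coupling in which the first random set is contained in the second.

\begin{lemma}\label{lem:holley}
Let $p_1,p_2$ be positive integrable functions on the finite subsets of a bounded interval, and let $\Q_i$ be the probability measure proportional to $p_i(A)\,dA$. If
\[
\frac{p_1(A\cup\{t\})}{p_1(A)}\le\frac{p_2(A'\cup\{t\})}{p_2(A')}\qquad\text{whenever } A\subset A',\ t\notin A',
\]
then $\Q_1\preceq\Q_2$.
\end{lemma}

The second is the Kac--Akhiezer theorem \cite{Ka,Ak}; see \cite[Chapter 10]{BS}.

\begin{lemma}\label{lem:KA}
Let $k\in L^1(\R)$ satisfy $\int|x|\,|k(x)|^2dx<\infty$ and have an integrable Fourier transform $r-1$, with $r>0$. Let $K_\ell$ be convolution with $k$, compressed to $L^2(0,\ell)$. Then
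\[
\log\det(I+K_\ell)-\frac\ell{2\pi}\int_\R\log r(\omega)\,d\omega
\]
has a finite limit as $\ell\to\infty$.
\end{lemma}

\section{Exact asymptotics for the Laplace transform}

\subsection{The pinned set}

Write $p=p_W$ and $M=M_W$. Let $\Q_T(dA)=M(T)^{-1}p(A)\,dA$, a probability measure on the finite subsets of $(0,T]$. We use $\Q_T[\,\cdot\,]$ for its expectation. Adding a point $t$ to $A$ multiplies the density by
\[
\pi(t\,|\,A):=\frac{p(A\cup\{t\})}{p(A)}=\big(2\pi\Var(W(t)\,|\,W(u),u\in A)\big)^{-d/2}.
\]
This is an increasing function of $A$, and it is comparable to $\rho_A(t)^{-\alpha}$ by Lemma \ref{lem:var}(i).

\begin{lemma}\label{lem:pins}
The following hold uniformly in $T$ and in intervals $J\subset(0,T]$.
\begin{itemize}
\item[(i)] If $|J|\le1$, then $\Q_T\{A\cap J=\emptyset\}\ge c$, $\ \Q_T\{A\cap J\ne\emptyset\}\le C|J|^{1-\alpha}$, and $\Q_T[z^{\#(A\cap J)}]\le C(z)$ for every $z\ge1$.
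\item[(ii)] $\Q_T\{A\cap J=\emptyset\}\le Ce^{-c|J|}$. Moreover $M(T)\ge ce^{cT}$.
\item[(iii)] $\Q_T\preceq\Q_{T'}$ for $T<T'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $A\setminus J=A_0$, the set $A\cap J$ has density proportional to $p(A_0\cup\cdot)/p(A_0)$. This function equals one at the empty set. As in \eqref{detint}, its integral over the $m$-point subsets of $J$ is at most $C^m(m!)^{\alpha-1}|J|^{(1-\alpha)m}$. All three bounds follow.

(ii) Let $u\in A_0\cup\{0\}$, and suppose that $A_0$ has no point in $(u,u+\ell]$. Adding points from left to right, we get
\begin{equation}\label{ML}
\int_{A'\subset(u,u+\ell]}\frac{p(A_0\cup A')}{p(A_0)}\,dA'\ge\sum_{m\ge0}\frac{(c\,\ell^{1-\alpha})^m}{\Gamma(1+(1-\alpha)m)}\ge ce^{c\ell}.
\end{equation}
The case $A_0=\emptyset$ gives the bound on $M$. Now let $J=(a,a']$. Decompose the event $A\cap J=\emptyset$ according to the last point $u$ of $A\cup\{0\}$ in $[0,a]$, and apply \eqref{ML} with $\ell=a'-u$. Together with (i), this gives
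\[
\Q_T\{A\cap J=\emptyset\}\le Ce^{-ca'}+C\,\Q_T\Big[\sum_{u\in A\cap(0,a]}e^{-c(a'-u)}\Big]\le Ce^{-c(a'-a)} .
\]

(iii) Condition $\Q_{T'}$ on $A\cap(T,T']=A_0$, and apply Lemma \ref{lem:holley} on $(0,T]$ to $p$ and $p(A_0\cup\cdot)$.
\end{proof}

\subsection{Proof of Theorem \ref{th2} for $W^H$ -- concavity argument}

We show that $\log M$ is concave and almost superadditive.

\begin{proposition}\label{prop:concave}
The function $\log M$ is concave on $(0,\infty)$.
\end{proposition}

\begin{proof}
Decomposing \eqref{partition} according to the largest point of $A$, we see that $\log M$ is absolutely continuous, with derivative $\Q_T[\pi(T\,|\,A)]$.

Fix $0<a<T$. For $A\subset(a,T]$ put $\pi_a(t\,|\,A)=\pi(t-a\,|\,A-a)$. The process $W(a+\cdot)-\E(W(a+\cdot)\,|\,B(u),u\le a)$ has the law of $W$. Hence $\pi_a$ is obtained from $\pi$ by conditioning, in addition, on the driving Brownian motion up to time $a$. Therefore
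\[
\pi(t\,|\,A_0\cup A)\le\pi_a(t\,|\,A')\qquad\text{for } A_0\subset(0,a],\quad A\subset A'\subset(a,T].
\]
By Lemma \ref{lem:holley}, the law of $A\cap(a,T]$ under $\Q_T$, given $A\cap(0,a]$, is dominated by the translate of $\Q_{T-a}$. Since $\pi_a(T\,|\,\cdot)$ is increasing,
\[
\Q_T[\pi(T\,|\,A)]\le\Q_T\big[\pi_a(T\,|\,A\cap(a,T])\big]\le\Q_{T-a}[\pi(T-a\,|\,A)] . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:super}
$M(S+T)\ge c\,M(S)M(T)$ for all $S,T\ge1$.
\end{proposition}

\begin{proof}
Let $A\subset(0,S]$ and $A'\subset(S+1,S+T]$ be finite. Let $(f_i)$ be an orthonormal basis of the orthogonal complement of $\{w_u:u\in A\}$ in $L^2(0,S)$, and put $F_i=\cI f_i$. The covariance matrix of $W$ on $A'$, given $W$ on $A$, is
\begin{equation}\label{schur}
\Sigma+\Big(\sum_iF_i(t)F_i(t')\Big)_{t,t'\in A'},\qquad \Sigma=\Sigma^W_{A'-S} .
\end{equation}
Regard $F=(F_i)$ as an $\ell^2$-valued function. By Bessel's inequality,
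\[
|F(t)|\le\|(I-P_A)w_t\|\le C\rho_A(t)^H,\qquad t\ge0 .
\]
For $t\ge S+\frac12$ and $j=1,2$ we also have $|F^{(j)}(t)|\le\|\partial_t^jw_t\|_{L^2(0,S)}\le C$, because $H<1$.

Take a smooth cutoff $\psi$, equal to $1$ on $[0,S+\frac12]$ and to $0$ on $[S+1,\infty)$, and put $v=\cD((1-\psi)F)$. Then $v$ vanishes on $(0,S]$, and $\cI v=F$ on $A'$. By \eqref{D1},
\[
|v(t)|\le C(1+\rho_A(S))^H,\qquad S<t\le S+2 .
\]
Since $\cD F=(f_i)$ vanishes beyond $S$, we have $v=-\cD(\psi F)$ there, and \eqref{D2} applies for $t>S+2$. Minkowski's inequality gives
\[
\Big(\sum_i\|v_i\|^2\Big)^{1/2}\le V(A):=C(1+\rho_A(S))^H+C\int_0^{S+1}(S+2-u)^{-1-H}\rho_A(u)^H\,du .
\]

The matrix $\Sigma$ is the Gram matrix of the functions $w_t\1_{(S,\infty)}$, $t\in A'$, and $F_i(t)$ is the inner product of $v_i$ with these functions. So the quadratic form $\Sigma^{-1}$, evaluated at $(F_i(t))_{t\in A'}$, is at most $\|v_i\|^2$. As $\log\det(I+Q)\le\tr Q$ for $Q\ge0$, the determinant of \eqref{schur} is at most $e^{V(A)^2}\det\Sigma$. That is,
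\[
p(A\cup A')\ge e^{-dV(A)^2/2}\,p(A)\,p(A'-S).
\]

By Lemma \ref{lem:pins}(ii), $\Q_S[\rho_A(u)^H]\le C$ for $u\le S+1$. Hence $\Q_S[V]\le C$, and $V$ is bounded by a constant with probability at least $1/2$. Integrating over $A$ and $A'$, we find
\[
M(S+T)\ge c\,M(S)M(T)\,\Q_T\{A\cap(0,1]=\emptyset\}.
\]
Lemma \ref{lem:pins}(i) finishes the proof.
\end{proof}

By Proposition \ref{prop:concave}, the derivative of $\log M$ decreases to a limit $\beta$, and $\beta>0$ by Lemma \ref{lem:pins}(ii). Thus $M(T)e^{-\beta T}$ is non-decreasing. Proposition \ref{prop:super} gives $cM(nT)\ge(cM(T))^n$, and letting $n\to\infty$ shows that $cM(T)\le e^{\beta T}$ for $T\ge1$. Therefore
\begin{equation}\label{RL}
M(T)\,e^{-\beta T}\uparrow c_W\in(0,\infty).
\end{equation}

\subsection{Proof of Theorem \ref{th2} in general -- determinant argument}

Put $G=|K|^{1/2}$ and $U=\operatorname{sign}K$, so that $K=GUG$. We write $\|\cdot\|_1$ and $\|\cdot\|_{\rm HS}$ for the trace and Hilbert--Schmidt norms. Let $e_\omega(u)=u^{-1/2+i\omega}$. For a bounded operator $Q$ and a compact interval $J\subset(0,\infty)$, Plancherel's theorem gives
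\begin{equation}\label{HS}
\|Q\1_JG\|_{\rm HS}^2=\frac1{2\pi}\int_\R|r(\omega)-1|\,\|Q\1_Je_\omega\|^2\,d\omega .
\end{equation}
For an operator $0\le P\le I$ such that $GPG$ is of trace class, define
\[
D(P)=\log\det(I+UGPG)=\log\det(I+P^{1/2}KP^{1/2}).
\]
For finite $A$ we have $D(P_A)=\log(\det\Sigma_A^X/\det\Sigma^W_A)$. Hence, by \eqref{partition},
\begin{equation}\label{ratio}
M_X(T)=M(T)\,\Q_T\big[e^{-dD(P_A)/2}\big].
\end{equation}
We compare $P_A$ with $\1_{(1,T)}$, for which Lemma \ref{lem:KA} gives
\begin{equation}\label{KA}
\tfrac d2D(\1_{(1,T)})=\chi\log T+\text{const}+o(1).
\end{equation}

For every $0\le P\le I$ we have $I+P^{1/2}KP^{1/2}\ge cI$. So the operators
\[
(I+UGPG)^{-1}=I-UGP^{1/2}(I+P^{1/2}KP^{1/2})^{-1}P^{1/2}G
\]
are uniformly bounded. Put $\Delta=P_A-\1_{(1,T)}$ and $P_\tau=\1_{(1,T)}+\tau\Delta$. Differentiating in $\tau$, we obtain
\begin{equation}\label{interp}
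\delta_T(A):=D(P_A)-D(\1_{(1,T)})=\int_0^1\tr\big[(I+UGP_\tau G)^{-1}UG\Delta G\big]\,d\tau .
\end{equation}
In particular $|\delta_T(A)|\le C\|G\Delta G\|_1$.

For $j\in\mathbb Z$ let $\Pi_j=\1_{(e^j,e^{j+1})}$. For finite $A\subset(0,T]$, let $N(A)$ be the least integer $N\ge1$ such that $A\subset[e^{-N/2},\infty)$ and
\[
\rho_A(t)\le2e^{j/2}\qquad\text{for all } j\ge N \text{ and } t\le\min(e^{j+1},T).
\]

\begin{lemma}\label{lem:blocks}
For all $i,j$ we have $\|G\Pi_i\Delta\Pi_jG\|_1\le C$. If $n=\max(|i|,|j|)\ge N(A)$, this norm is at most $Ce^{-\gamma n}$. Consequently $\|G\Delta G\|_1\le CN(A)^2$.
\end{lemma}

\begin{proof}
By \eqref{HS}, $\|\Pi_jG\|_{\rm HS}$ is a finite constant independent of $j$. This gives the first bound. For the second, it suffices by symmetry to show that $\|\Delta\Pi_jG\|_{\rm HS}\le Ce^{-\gamma|j|}$ when $|j|\ge N(A)$.

If $j\le-N(A)$, then $\Delta\Pi_j=P_A\Pi_j$. By Lemma \ref{lem:var}(ii), this has operator norm at most $Ce^{-|j|/4}$.

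If $j\ge N(A)$, then $\Delta\Pi_j=-(I-P_A)\1_J$ with $J=(e^j,e^{j+1})\cap(0,T)$, because $P_A$ vanishes on $L^2(T,\infty)$. Dilations commute with $G$. We may therefore rescale so that $J=(1,a)$ with $a\le e$, and $\rho_A\le\delta:=2e^{-j/2}$ on $[0,a]$.

Put $\epsilon=\delta^{H/4}$. Choose a smooth $0\le\zeta\le1$, supported in $J$, which equals $1$ on $J$ outside a set of measure $O(\epsilon)$, and whose first two derivatives are $O(\epsilon^{-1})$ and $O(\epsilon^{-2})$. Fractional integration gives
\[
\zeta e_\omega=\int_0^ag(t)\,w_t\,dt,\qquad g(t)=b\int_t^a(u-t)^{1-\nu}(\zeta e_\omega)''(u)\,du .
\]
For $|\omega|\le1/\epsilon$ we have $|g|\le C\epsilon^{-2}$. Since $\|(I-P_A)w_t\|\le C\delta^H$ for $t\le a$, it follows that
\[
\|(I-P_A)\1_Je_\omega\|\le C\epsilon^{1/2}+C\epsilon^{-2}\delta^H\le C\epsilon^{1/2}.
\]
The frequencies $|\omega|>1/\epsilon$ contribute $O(\epsilon^\eta)$ to \eqref{HS}. This proves the second bound. The last assertion follows by summing over $i$ and $j$.
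\end{proof}

\noindent\emph{Uniform integrability.} Let $A^\circ=A\setminus(0,1]$. Adding a point to $A$ changes $D(P_A)$ by the logarithm of a ratio of conditional variances of $X$ and $W$, and this is bounded. So Lemma \ref{lem:blocks} gives
\[
|\delta_T(A)|\le C\,\#(A\cap(0,1])+CN(A^\circ)^2 .
\]
Suppose $N(A^\circ)>n$. Then for some $j\ge n$ the set $A$ misses a subinterval of $(0,T]$ of length $e^{j/2}$, whose left endpoint is an integer not exceeding $e^{j+1}$. By Lemma \ref{lem:pins}(ii),
\[
\Q_T\{N(A^\circ)>n\}\le C\exp\{-ce^{n/2}\}.
\]
Combining this with Lemma \ref{lem:pins}(i), we see that $N(A)$ is tight under the measures $\Q_T$, and that
\begin{equation}\label{UI}
\sup_{T\ge1}\Q_T\big[e^{d|\delta_T(A)|}\big]<\infty .
\end{equation}

\noindent\emph{Convergence.} Let $T_n\uparrow\infty$. By Lemma \ref{lem:pins}(iii), we can construct sets $A_1\subset A_2\subset\cdots$ on one probability space, with $A_n$ of law $\Q_{T_n}$. Then $P_{A_n}$ and $\1_{(1,T_n)}$ converge strongly. So do the corresponding operators $\Delta_n$ and, for each $\tau$, the uniformly bounded inverses in \eqref{interp}.

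Since $\Pi_jG$ is Hilbert--Schmidt, each block $G\Pi_i\Delta_n\Pi_jG$ converges in trace norm. By Lemma \ref{lem:blocks} and the tightness of $N(A_n)$, the sum of the blocks with large $\max(|i|,|j|)$ is small in probability, uniformly in $n$. Hence $G\Delta_nG$ converges in trace norm, in probability. By \eqref{interp}, $\delta_{T_n}(A_n)$ converges in probability to a finite random variable.

In view of \eqref{UI}, $\Q_{T_n}[e^{-d\delta_{T_n}(A)/2}]$ tends to a positive finite limit. Two sequences $T_n$ can be merged into one, so the limit does not depend on the sequence. Together with \eqref{RL}, \eqref{ratio} and \eqref{KA}, this proves Theorem \ref{th2}. \qed

\section{Exact asymptotics for the tail}

Let $\E_T^*$ denote expectation under the tilted measure $M_X(T)^{-1}e^{L_T}\,d\P$, and put $\mu=q\beta$ and $\sigma^2=q(q-1)\beta$. By \eqref{scaling}, $\E e^{\lambda L_T}=M_X(\lambda^qT)$ for $\lambda>0$. So Theorem \ref{th2} gives, for every real $u$,
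\begin{equation}\label{CLT}
\E_T^*e^{u(L_T-\mu T)/\sqrt T}=e^{-u\mu\sqrt T}\,\frac{M_X\big((1+u/\sqrt T)^qT\big)}{M_X(T)}\longrightarrow e^{\sigma^2u^2/2}.
\end{equation}
This is a central limit theorem at scale $\sqrt T$. The tail depends on the tilted law at scale one, so we also need a bound on its characteristic function.

\subsection{Decay of the characteristic function}

\begin{proposition}\label{prop:char}
For every $y_0>0$ there are $c,C>0$ such that $|\E_T^*e^{iyL_T}|\le Ce^{-cy^2T}$ for all $|y|\le y_0$ and all large $T$.
\end{proposition}

We first split off from $X$ independent pieces supported on unit intervals. Let $Y$ be $W$ conditioned to vanish on $[1,\infty)$, that is, $Y=W-\E(W\,|\,W(t),t\ge1)$. Set $Y(t)=0$ for $t<0$. By Lemma \ref{lem:var}(i), Lemma \ref{lem:mom} applies to $Y$ on $[0,1]$.

\begin{lemma}\label{lem:split}
Let $Y_0,Y_1,\dots$ be independent copies of $Y$. There are $\epsilon_0>0$ and an independent continuous Gaussian process $X'$ such that $X$ has the law of $X'+\epsilon_0\sum_{j\ge0}Y_j(\cdot-j)$.
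\end{lemma}

\begin{proof}
The reproducing kernel Hilbert space of $Y$ is $\cI\mathcal N$, where $\mathcal N=\{f\in L^2:\cI f=0\text{ on }[1,\infty)\}$. For $f\in\mathcal N$, formula \eqref{D2} gives $\|f\1_{(n,n+1)}\|\le C(1+n)^{-\nu-1}\|f\|$. By Young's inequality for sequences,
\[
\Big\|\sum_jf_j(\cdot-j)\Big\|^2\le C\sum_j\|f_j\|^2,\qquad f_j\in\mathcal N .
\]
By duality, the covariance of $\sum_jY_j(\cdot-j)$ is dominated, as a quadratic form, by $C$ times that of $W$. It is therefore dominated by a multiple of that of $X$. For small $\epsilon_0$ the difference of covariances defines $X'$. Its increments have smaller variance than those of $X$, so it has a continuous version.
\end{proof}

We now absorb $\epsilon_0$ into $Y$. For continuous $x:[0,1]\to\R^d$ put
\[
\Psi_x(z)=\E e^{z\Lambda(x+Y)} .
\]
By \eqref{mom}, $1\le\Psi_x(1)\le C$ uniformly in $x$.

\begin{lemma}\label{lem:nonlattice}
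Given $\kappa,y_0>0$, there is $c>0$ such that $|\Psi_x(1+iy)|\le e^{-cy^2}\Psi_x(1)$ whenever $|y|\le y_0$ and $\Psi_x(1)\ge e^\kappa$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(x+Y)$. No constant below depends on $x$.

\emph{Step 1: the variance is bounded below.} We have $e^\kappa-1\le\E\Lambda e^\Lambda\le(\E\Lambda)^{1/2}(\E\Lambda e^{2\Lambda})^{1/2}$. So $\E\Lambda\ge2c_1$ for some $c_1>0$, by \eqref{mom}. Let $\phi$ be a smooth function on $\R$ which is positive on $(0,1)$ and zero elsewhere. The average of $\E\Lambda(x+\xi\phi+Y)$ over the ball $|\xi|\le a$ of $\R^d$ is at most
\[
C\int_0^1\min\big\{(\Var Y(t))^{-d/2},(a\phi(t))^{-d}\big\}\,dt .
\]
For a fixed large $a$ this is less than $c_1$. Hence some shift $\xi\phi$ with $|\xi|\le a$ lowers the mean of $\Lambda$ by at least $c_1$. This shift lies in the reproducing kernel Hilbert space of $Y$, by \eqref{bump}. Its Cameron--Martin density $\mathcal M$ satisfies $\E\mathcal M^2\le C$. Thus $c_1\le|\Cov(\Lambda,\mathcal M)|$ implies $\Var\Lambda\ge c_2>0$.

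\emph{Step 2: $\Lambda$ is not concentrated near a lattice.} Let $\tilde Y$ be an independent copy of $Y$, and put $\Lambda_\vartheta=\Lambda(x+Y\cos\vartheta+\tilde Y\sin\vartheta)$. This process is stationary in $\vartheta$. The function $\varphi_\delta$ has Lipschitz constant $C\delta^{-(d+1)/2}$. So Lemma \ref{lem:mom}, with $\delta=\vartheta^{1/(d+1)}$, gives for $0<\vartheta\le1$
\[
\|\Lambda_\vartheta-\Lambda_0\|_{L^m(\P)}\le C_m\big(\delta^\gamma+\delta^{-(d+1)/2}\vartheta\big)\le C_m\vartheta^{\gamma'},
\]
where $\gamma'>0$ does not depend on $m$. Fix $m\ge 3$ with $m\gamma'\ge3$, and for $n\ge2$ put $\Theta=\Lambda_{\pi/(2n)}-\Lambda_0$. Since $\Lambda_{\pi/2}$ and $\Lambda_0$ are independent,
\[
2c_2\le\E(\Lambda_{\pi/2}-\Lambda_0)^2\le n^2\,\E\Theta^2 .
\]
On $\{|y\Theta|\le\pi\}$ we have $y^2\Theta^2\le\frac{\pi^2}4|e^{iy\Theta}-1|^2$. Moreover,
\[
\E|e^{iy\Theta}-1|^2=\E|e^{iy\Lambda_{\pi/(2n)}}-e^{iy\Lambda_0}|^2\le4\big(1-|\E e^{iy\Lambda}|^2\big).
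\]
On the complementary event, $\Theta^2\le(y_0/\pi)^{m-2}|\Theta|^m$. It follows that
\[
2c_2\le\pi^2n^2y^{-2}\big(1-|\E e^{iy\Lambda}|^2\big)+C/n .
\]
Fixing a large $n$, we get $|\E e^{iy\Lambda}|\le1-cy^2$.

Finally, $e^\Lambda-1\ge0$, and so
\[
|\Psi_x(1+iy)|\le|\E e^{iy\Lambda}|+\Psi_x(1)-1\le\Psi_x(1)-cy^2 .
\]
Since $\Psi_x(1)\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Take $\kappa=\beta/2$ and $\epsilon=cy^2$, with $c$ so small that $\epsilon\le1$. Decreasing $c$ if necessary, we have for \emph{every} $x$
\[
|\Psi_x(1+iy)|\le e^{\epsilon\kappa}\,\Psi_x(1)^{1-\epsilon}.
\]
Indeed, this is trivial if $\Psi_x(1)<e^\kappa$. Otherwise it follows from Lemma \ref{lem:nonlattice} and $\Psi_x(1)\le C$.

Use the decomposition of Lemma \ref{lem:split}. Given $X'$, the local times in the intervals $[j,j+1]$ are independent. Let $n=\lfloor T\rfloor$ and $x_j=X'(j+\cdot)$. The interval $[n,T]$ contributes a bounded factor, so Jensen's inequality gives
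\[
\big|\E e^{(1+iy)L_T}\big|\le Ce^{\epsilon\kappa n}\,\E\Big(\prod_{j<n}\Psi_{x_j}(1)\Big)^{1-\epsilon}\le Ce^{\epsilon\kappa T}M_X(T)^{1-\epsilon}.
\]
Divide by $M_X(T)$, and use that $M_X(T)\ge e^{3\beta T/4}$ for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{th3} -- local limit argument}

Let $g$ be continuous and integrable, with a compactly supported Fourier transform. Apply Fourier inversion and substitute $y=u/\sqrt T$. The integrand converges pointwise by \eqref{CLT}, and is dominated by Proposition \ref{prop:char}. Hence
\begin{equation}\label{LLT}
\sqrt T\,\E_T^*g(L_T-\mu T)\longrightarrow\frac1{\sigma\sqrt{2\pi}}\int_\R g(x)\,dx .
\end{equation}
The function $g(x)=e^{-x}\1_{\{x\ge0\}}$ lies between two such functions whose integrals are arbitrarily close \cite{GV}. So \eqref{LLT} holds for it too, and
\[
\P\{L_T\ge\mu T\}=M_X(T)\,e^{-\mu T}\,\E_T^*g(L_T-\mu T)\sim\frac{c_X\,T^{-\chi}e^{-(q-1)\beta T}}{\sqrt{2\pi\sigma^2T}} .
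\]
By \eqref{scaling}, the left side equals $\P\{L_1\ge a\}$ with $a=\mu T^\alpha$. Put $h=(q-1)\beta T$. Then $\sigma^2T=qh$ and $h=\alpha(q\beta)^{1-1/\alpha}a^{1/\alpha}$. Comparison with \eqref{log} for $X=W$ identifies the coefficient as $\tilde\theta$, and \eqref{tail} follows. \qed

\section{The integral test}

In this section we prove Theorem \ref{th4}. The scheme is that of Erd\H{o}s \cite{Er}, with hypercontractivity in place of independent increments. Write $\psi(t)=t^{1-\alpha}(h(t)/\tilde\theta)^\alpha$.

\emph{Reduction.} It suffices to treat functions that satisfy, for large $t$,
\begin{equation}\label{reduce}
h_-(t):=\tfrac12\log\log t\le h(t)\le2\log\log t=:h_+(t).
\end{equation}
To see this, note that bounded functions $h$ are covered by the result for $h_-$. So let $h\to\infty$, and put $\bar h=\min(\max(h,h_-),h_+)$. The function $h^{1/2-\chi}e^{-h}$ is eventually decreasing in $h$. Hence $I(h)<\infty$ forces $h>h_-$ eventually, and the same holds for $\bar h$. Since $I(h_+)<\infty$, it follows that $I(h)$ and $I(\bar h)$ converge or diverge together. In the convergent case, $\bar h\le h$ eventually. In the divergent case, $L_t$ eventually stays below the curve given by $h_+$. At any late time when it exceeds the curve given by $\bar h$, we therefore have $\bar h<h_+$, and so $\bar h\ge h$. In both cases the assertion for $\bar h$ implies the assertion for $h$.

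Assume \eqref{reduce}. For large $n$ set
\[
t_n=e^{n/\log n},\qquad h_n=h(t_n),\qquad\psi_n=\psi(t_n),\qquad p_n=h_n^{-1/2-\chi}e^{-h_n}.
\]
Both $h_n$ and $1/\log(t_{n+1}/t_n)$ are of order $\log n$. Hence $I(h)<\infty$ if and only if $\sum_np_n<\infty$. Also $p_n\ge n^{-3}$.

\emph{Convergent case.} If $L_t>\psi(t)$ for some $t\in[t_n,t_{n+1}]$, then $L_{t_{n+1}}>\psi_n$. By \eqref{scaling} and \eqref{tail}, applied with $h_n-O(1)$, this event has probability at most $Cp_n$. The Borel--Cantelli lemma applies.

\emph{Divergent case.} Put $u_n=t_n(\log n)^{-4q}$ and
\[
E_n=\big\{\psi_n<L_{t_n}-L_{u_n}\le(1+1/h_n)\psi_n\big\}.
\]
By \eqref{crude}, $\P\{L_{u_n}>\psi_n/h_n^2\}\le C\exp\{-c(\log n)^2\}=o(p_n)$. By \eqref{tail},
\[
\P\big\{(1+h_n^{-2})\psi_n<L_{t_n}\le(1+1/h_n)\psi_n\big\}\sim C_X(1-e^{-1/\alpha})\,p_n .
\]
Thus $\P(E_n)\ge cp_n$ and $\sum_n\P(E_n)=\infty$. We now estimate $\P(E_n\cap E_m)$ for large $n<m$.

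First let $m-n\le(\log m)^4$, and put $s=t_m/t_n$. Then $s-1\ge c(m-n)/h_n$. Since $u_n\le u_m$ and $\psi_m\ge s^{1-\alpha}\psi_n$, on $E_n\cap E_m$ we have
\[
L_{t_m}-L_{t_n}\ge\psi_n\big(s^{1-\alpha}-1-1/h_n\big).
\]
Once $m-n$ exceeds a constant, the right side is at least $\psi_n(s^{1-\alpha}-1)/2$. Also
\[
(s^{1-\alpha}-1)^{1/\alpha}(s-1)^{1-1/\alpha}\ge c\min(s-1,1).
\]
Conditioning on $\cF_{t_n}$ and using \eqref{crude}, we obtain
\[
\P(E_n\cap E_m)\le C\,\P(E_n)\exp\{-c\min(m-n,\log n)\}.
\]
For fixed $n$, the sum of these bounds over the $m$ under consideration is at most $C\,\P(E_n)$.

Next let $m-n>(\log m)^4$. Then $\log(u_m/t_n)\ge c(\log m)^3$. The event $E_n$ depends on $X$ on $[0,t_n]$, and $E_m$ depends on $X$ on $[u_m,\infty)$. By Lemma \ref{lem:var}(iii) and scaling, the two Gaussian spaces have maximal correlation $\varrho\le C(\log m)^{-3/2}$. Nelson's hypercontractive inequality \cite[Chapter 5]{Ja} gives
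\[
\P(E_n\cap E_m)\le\big(\P(E_n)\P(E_m)\big)^{1/(1+\varrho)}\le\big(1+o(1)\big)\P(E_n)\P(E_m)
\]
as $m\to\infty$, because $\P(E_n)\P(E_m)\ge cm^{-6}$.

The two estimates show that the ratio of $\sum_{n,m\le N}\P(E_n\cap E_m)$ to $(\sum_{n\le N}\P(E_n))^2$ tends to one. By the Kochen--Stone lemma \cite{KS}, almost surely $E_n$ occurs for infinitely many $n$. Since $L_{t_n}>\psi(t_n)$ on $E_n$, the proof is complete. \qed

\section{Appendix}

We verify the table in Section 2. In law, each component of the two-sided process $B^H$ is a constant multiple of
\[
\int_0^\infty(\cos t\xi-1)\,\xi^{-\nu}\,dB_1(\xi)+\int_0^\infty\sin(t\xi)\,\xi^{-\nu}\,dB_2(\xi),
\]
where $B_1,B_2$ are independent Brownian motions. The two terms are its even and odd parts. Put $z=-H-i\omega$. For $t>0$, the Mellin transforms of the two kernels are $t^{-z}\Gamma(z)\cos(\pi z/2)$ and $t^{-z}\Gamma(z)\sin(\pi z/2)$. After the time change $t=e^x$, the two parts therefore have spectral densities proportional, with a common constant, to
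\[
|\Gamma(z)|^2(\cosh\pi\omega+\cos\pi H)\qquad\text{and}\qquad|\Gamma(z)|^2(\cosh\pi\omega-\cos\pi H).
\]
By the reflection formula, $f_H$ is proportional to
\[
|\Gamma(z)|^2\,\frac{\cosh^2\pi\omega-\cos^2\pi H}{\cosh\pi\omega}.
\]
This gives the three functions $r$ up to a common factor.

To find the factor, use \eqref{dec}. The process $Z^H$ is differentiable in mean square on $(0,\infty)$. So for $c_H^{-1}B^H$ we have $r\ge1$ and $\int\omega^2(r-1)f_H\,d\omega<\infty$. Since $f_H$ is of order $|\omega|^{-1-2H}$ at infinity, $\int\omega^2f_H\,d\omega=\infty$. Hence $r(\infty)=1$ and the factor is one. In each case $r-1$ and $r'$ decay exponentially, so the processes are admissible.

Finally, for $0<a<1$,
\[
\int_\R\frac{d\omega}{\cosh\pi\omega-\cos\pi a}=\frac{2(1-a)}{\sin\pi a}.
\]
Multiplying by $\pi\sin\pi a$ and integrating in $a$ from $1/2$, we get
\[
\frac1{2\pi}\int_\R\log\frac{\cosh\pi\omega}{\cosh\pi\omega-\cos\pi a}\,d\omega=\frac12\Big((1-a)^2-\frac14\Big).
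\]
The choices $a=H$ and $a=1-H$ give the last two lines of the table. The sum of the two values is $(H-\frac12)^2$, which gives the second line.

\end{document}
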